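\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1.}}

\title{A short proof of the self-averaging estimate for waves in the It\^o-Schr\"odinger regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kinetic equation describes the mean energy density of waves in a random
medium, and its usefulness depends on the size of the fluctuations around that
mean. In the It\^o-Schr\"odinger regime, Bal and Pinaud bounded these
fluctuations in terms of the sizes of the source and of the detector. We give a
short proof of their theorem. In suitable Fourier variables, each interaction
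with the medium translates the Wigner transform, so that the It\^o isometry
bounds the variance by integrals of translates of a single function. No equation
for the scintillation function is needed. The proof covers all dimensions,
including dimension one, where the original argument loses a logarithm.
\end{abstract}

\noindent{\bf keywords:} Waves in random media, It\^o-Schr\"odinger equation,
self-averaging, scintillation, Wiener chaos

\section{Introduction}
\label{sec:intro}

Acoustic waves in a medium with sound speed $c$ obey the equation
\[
  c^{-2}(x,t)\,\partial_s^2p=\Delta_xp+\partial_t^2p,
\]
in which $s$ is time, $t\in\Rm$ is the distance along a preferred axis, and
$x\in\Rm^d$ is the transverse position. When $c$ is random and varies on the
scale of the wavelength, one describes the energy density of $p$ by a kinetic
equation; see \cite{RPK} for a formal derivation and \cite{BKR10} for a survey
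of rigorous results. Such an equation predicts an ensemble average, whereas an
experiment sees one realization. The two agree when the energy density is
self-averaging, and one would like to know how small the source and the detector
may be before this property is lost.

For beams modeled by the It\^o-Schr\"odinger equation, self-averaging was
studied in \cite{B04,PRS}. Bal and Pinaud \cite[Theorem 2.1]{BP08} then obtained
a variance bound that accounts for the source and the detector simultaneously.
The purpose of this note is to give a simpler proof of that theorem.

\runin{It\^o-Schr\"odinger regime}
For $0<\eta\le1$, the envelope of the beam solves
\begin{equation}\label{eq:ito}
  d\psi_\eta=\tfrac12(i\eta\Delta_x-R_0)\psi_\eta\,dt
  +i\psi_\eta\,B\Big(\frac x\eta,dt\Big),
\end{equation}
with a deterministic initial condition in $L^2(\Rm^d)$. Here $B$ is a real
centered Gaussian field with $\E\{B(x,t)B(y,t')\}=R(x-y)\,(t\wedge t')$, and
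$R_0=R(0)$. We write $\wedge$ and $\vee$ for minimum and maximum, and
$\hat f(w)=\F f(w)=\int e^{-iw\cdot x}f(x)\,dx$. As in \cite{BP08}, the power
spectrum $\hat R\ge0$ belongs to $L^1(\Rm^d)\cap L^\infty(\Rm^d)$. Equation
\eqref{eq:ito} has a unique mild solution, which is continuous in $L^2(\Rm^d)$
and almost surely has constant $L^2$ norm \cite{DP}.

\runin{Kinetic model and scintillation}
The energy density in phase space is the Wigner transform
\[
  W_\eta(t,x,k)=\frac1{(2\pi)^d}\int_{\Rm^d}e^{ik\cdot y}\,
  \psi_\eta\Big(x-\frac{\eta y}2,t\Big)
  \overline{\psi_\eta}\Big(x+\frac{\eta y}2,t\Big)\,dy .
\]
Its mean $a_\eta=\E\{W_\eta\}$ solves a radiative transfer equation. Its
covariance
\[
  J_\eta(t)=\E\{W_\eta(t)\otimes W_\eta(t)\}-a_\eta(t)\otimes a_\eta(t)
\]
is called the scintillation function.

The proof in \cite{BP08} is based on a kinetic equation for $J_\eta$ on
$\Rm^{4d}$. It introduces several mixed-norm spaces, bounds the scattering
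operators in them, proves stability of the equations for $a_\eta$ and $J_\eta$,
and treats the ballistic and scattered parts of $a_\eta$ separately. Moment
equations also underlie the finer results of \cite{BP10} and the analysis of
broad beams in \cite{GS,BN}.

We use none of these steps. We expand one measurement of $W_\eta$ in iterated
It\^o integrals. The kernel of order $n$ is bounded by $2^n$ times a translate
of one fixed function, so a single estimate handles all orders and all sources.

The tools are not new. The stochastic equation for $W_\eta$ appears in \cite{F}.
It is used to find the limiting law of the fluctuations in \cite{KPR}, which is
the closest precedent we know for our point of view. The removal of the free
evolution is borrowed from \cite{BKR11,GK}, and the orthogonal expansion is the
Wiener chaos expansion \cite{I}. Two observations are taken from \cite{BP08} and
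reproved below: the bound on $\hat R$ yields a factor $\eta^d$, and free
transport yields a factor $t^{-d}$.

\runin{Outline}
Section \ref{sec:main} states the theorem. Section \ref{sec:series} expands the
variance in a series, and section \ref{sec:est} estimates this series. This
proves the theorem except for one case in dimension one, which is settled in
section \ref{sec:one}.

\section{Main result}
\label{sec:main}

\noindent{\bf Domain of measurements.}
Fix $\varphi\in\mathcal S(\Rm^{2d})$ and $k_1\in\Rm^d$. A detector of width
$\eta^{s_1}$ in position and $\eta^{s_2}$ in wavenumber is represented by
\[
  \varphi_{\eta,s_1,s_2}(x,k)=\eta^{-d(s_1+s_2)}\,
  \varphi\Big(\frac x{\eta^{s_1}},\frac{k-k_1}{\eta^{s_2}}\Big).
\]
It records the random number $X=\langle W_\eta(t),\varphi_{\eta,s_1,s_2}\rangle$.
By the definition of $J_\eta$,
\begin{equation}\label{eq:V}
  \big|\langle J_\eta(t),\varphi_{\eta,s_1,s_2}\otimes
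  \varphi_{\eta,s_1,s_2}\rangle\big|\ \le\ V:=\E|X-\E X|^2,
\end{equation}
with equality when $\varphi$ is real.

\runin{Bounds for the scintillation function}
Let $\F_x$ and $\F_k$ be the partial Fourier transforms, and fix $T>0$. The
symbol $\lesssim$ hides a constant that depends only on $d$, $T$, $R$, $\varphi$
and the bounds assumed on the initial condition.

\begin{theorem}[Bal and Pinaud]\label{thm:main}
Let $d\ge1$ and let $\psi_\eta(\cdot,0)$ be bounded in $L^2(\Rm^d)$ uniformly in
$\eta$. Suppose that, for some $\alpha,\beta\in\Rm$,
\begin{equation}\label{eq:hyp}
  \|\F_xa_\eta(0)\|_{L^1(\Rm^{2d})}\lesssim\eta^{-\alpha d},\qquad
  \|\F_ka_\eta(0)\|_{L^1(\Rm^{2d})}\lesssim\eta^{-\beta d}.
\end{equation}
Then, for all $s_1,s_2\in\Rm$ and $0\le t\le T$,
\begin{equation}\label{eq:main}
  \big|\langle J_\eta(t),\varphi_{\eta,s_1,s_2}\otimes
  \varphi_{\eta,s_1,s_2}\rangle\big|
  \lesssim\eta^{(\alpha-\beta)\vee0-2ds_2}
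  \big(\eta^{d(1-\alpha-2s_1)}\wedge\eta^{d(1-2\alpha-s_1)}\big).
\end{equation}
\end{theorem}

In \cite{BP08} the initial conditions are also assumed to be $\eta$-oscillatory
and compact at infinity, which we do not need. The theorem is stated there
without restriction on $d$. When $d=1$ and $\alpha>\beta$, however, the argument
given there integrates $\tau^{-d}$ over $(\eta^{\alpha-\beta},t)$ and so produces
an extra factor $|\log\eta|$. We prove \eqref{eq:main} in this case as well.

\runin{A typical initial condition}
The two norms in \eqref{eq:hyp} equal
$(2\pi)^{-d}\|\hat\psi_\eta(\cdot,0)\|_1^2$ and
$\eta^{-d}\|\psi_\eta(\cdot,0)\|_1^2$. Hence the wave packet
$\eta^{-\alpha d/2}f(x/\eta^\alpha)e^{ik_0\cdot x/\eta}$, with
$f\in\mathcal S(\Rm^d)$, satisfies \eqref{eq:hyp} with $\beta=1-\alpha$. Take
$s_2=0$. For a broad source ($\alpha=0$), the variance is
$O(\eta^{d(1-s_1)})$. For a point-like source and a large detector ($\alpha=1$,
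$s_1=0$), it is $O(\eta)$.

\section{Fourier setting and expansion of the variance}
\label{sec:series}

We drop the index $\eta$ and set $m=\|\psi(\cdot,0)\|_2^2$. The measure
$\mu(dw)=(2\pi)^{-d}\hat R(w)\,dw$ has mass $R_0$. The field $B$ has the spectral
representation $B(x,t)=\int e^{iw\cdot x}\hat B(dw,t)$, where
$\overline{\hat B(dw,t)}=\hat B(-dw,t)$. For bounded predictable $f$, the
integral $\int_0^t\!\int f\,\hat B(dw,d\tau)$ is centered and satisfies the It\^o
isometry
\begin{equation}\label{eq:iso}
  \E\Big|\int_0^t\!\!\int f\,\hat B(dw,d\tau)\Big|^2
  =\int_0^t\!\!\int\E|f|^2\,\mu(dw)\,d\tau .
\end{equation}
Besides \eqref{eq:iso}, we use only It\^o's formula and the stochastic Fubini
theorem \cite{DZ}.

For $z=(u,\xi)\in\Rm^{2d}$, define
\[
  A(t,z)=\F W(t)(u,\xi-tu),\qquad A_0=A(0,\cdot),\qquad
  \ell_\tau(w)=\frac1\eta(w,\tau w).
\]
The function $A$ would be constant in $t$ in a homogeneous medium. The first
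lemma says that the mode $w$ of the noise, acting at time $\tau$, translates $A$
by $\ell_\tau(w)$.

\begin{lemma}\label{lem:eq}
The function $A$ is continuous, $|A|\le m$, and
\begin{equation}\label{eq:A}
  A(t,z)=\gamma_0A_0(z)+2\int_0^t\!\!\int\gamma_\tau
  \sin\Big(\frac{w\cdot(\xi-\tau u)}2\Big)
  A\big(\tau,z-\ell_\tau(w)\big)\,\hat B(dw,d\tau),
\end{equation}
where $\gamma_\tau=\exp\int_\tau^t\big(R(\xi-ru)-R_0\big)\,dr$ lies in $(0,1]$.
\end{lemma}

\begin{proof}
Let $U_t=e^{i\eta t\Delta/2}$ and let
$T_zf(x)=e^{-iu\cdot(x-\eta\xi/2)}f(x-\eta\xi)$ be the unitary phase space
translations. By direct computation, with $(f,g)=\int f\bar g\,dx$,
\[
  \F W(z)=(T_z\psi,\psi),\quad
  U_{-t}T_{(u,\xi)}U_t=T_{(u,\xi+tu)},\quad
  T_zT_{z'}=e^{\frac{i\eta}2(\xi\cdot u'-u\cdot\xi')}T_{z+z'} .
\]
Thus $A(t,z)=(T_z\chi,\chi)$ with $\chi=U_{-t}\psi(t)$, so $A$ is continuous and
$|A|\le m$. Multiplication by $e^{iw\cdot x/\eta}$ is the operator
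$T_{(-w/\eta,0)}$. Writing $\ell=\ell_t(w)$, the mild form of \eqref{eq:ito}
therefore becomes
\[
  d\chi=-\tfrac12R_0\chi\,dt+i\int T_{-\ell}\chi\,\hat B(dw,dt).
\]
All the operators here are bounded, and It\^o's formula gives
\[
  dA=\Big(\int(T_\ell T_zT_{-\ell}\chi,\chi)\,\mu(dw)-R_0A\Big)dt
  +i\int\big([T_z,T_{-\ell}]\chi,\chi\big)\,\hat B(dw,dt).
\]
With $\sigma=\frac12w\cdot(\xi-tu)$, we have
$T_\ell T_zT_{-\ell}=e^{-2i\sigma}T_z$ and
$i[T_z,T_{-\ell}]=2\sin\sigma\;T_{z-\ell}$. The drift is thus
$(R(\xi-tu)-R_0)A$, and variation of constants yields \eqref{eq:A}. Finally,
$\gamma_\tau\le1$ because $R\le R_0$.
\end{proof}

Now fix $t\in(0,T]$. Parseval's identity gives
\begin{equation}\label{eq:X}
  X=\int h(u,\xi)\,A(t,u,\xi+tu)\,du\,d\xi,\qquad
  h(z)=(2\pi)^{-2d}\,\hat\varphi_{\eta,s_1,s_2}(-z).
\end{equation}
The function that controls the variance is
\[
  G(y)=\int|h(u,\xi)|\,\big|A_0\big((u,\xi+tu)-y\big)\big|\,du\,d\xi,
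  \qquad y\in\Rm^{2d}.
\]

\begin{lemma}\label{lem:var}
We have $V=\sum_{n\ge1}v_n$, where
\[
  v_n=\int_{t>\tau_1>\dots>\tau_n>0}\int|c_n|^2\,
  \prod_{j=1}^n\mu(dw_j)\,d\tau_j,
  \qquad
  |c_n|\le2^n\,G\Big(\sum_{j=1}^n\ell_{\tau_j}(w_j)\Big).
\]
\end{lemma}

\begin{proof}
Substitute \eqref{eq:A} into itself repeatedly. The term of order $n$ is the
iterated It\^o integral, over $t>\tau_1>\dots>\tau_n>0$, of
$\theta_nA_0(z-\sum_j\ell_{\tau_j}(w_j))$. Here $\theta_n$ is deterministic and
$|\theta_n|\le2^n$. Since $|A|\le m$, \eqref{eq:iso} shows that the remainder of
order $n$ has second moment at most $m^2(4R_0t)^n/n!$. The series therefore
converges in mean square, uniformly in $z$.

Insert this series in \eqref{eq:X}. Since $h$ is integrable, the stochastic
Fubini theorem expresses $X$ as a series of iterated integrals with the
deterministic kernels
\begin{equation}\label{eq:cn}
  c_n=\int h(u,\xi)\,\theta_n\,
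  A_0\Big((u,\xi+tu)-\sum_{j=1}^n\ell_{\tau_j}(w_j)\Big)\,du\,d\xi,
\end{equation}
where $\theta_n$ is evaluated at $z=(u,\xi+tu)$. These kernels obey the stated
bound. By \eqref{eq:iso}, iterated integrals of different orders are orthogonal,
and the one of order $n$ has second moment $v_n$. The term of order zero is
$\E X$.
\end{proof}

\section{Estimates for the scintillation}
\label{sec:est}

The translations $\ell_\tau(w)$ sweep out a $d$-dimensional plane. We therefore
introduce
\[
  D(\tau)=\sup_{z\in\Rm^{2d}}\int_{\Rm^d}\big|A_0\big(z+(w,\tau w)\big)\big|\,dw .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:V}, it suffices to bound $V$.

\runin{The series}
We bound $\hat R$ by its supremum and change variables $w\to-\eta w$. For every
$y$, this gives
\[
  \int G\big(y+\ell_\tau(w)\big)^2\,\mu(dw)
  \le\|\hat R\|_\infty\Big(\frac\eta{2\pi}\Big)^d\|G\|_\infty\|h\|_1\,D(\tau).
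\]
Use this for the variable $w_1$ in $v_n$. Each remaining $w_j$ contributes the
factor $R_0$, and the remaining times fill a simplex of volume
$\tau_1^{n-1}/(n-1)!$. Hence
\begin{equation}\label{eq:vn}
  v_n\le4\|\hat R\|_\infty\Big(\frac\eta{2\pi}\Big)^d\|G\|_\infty\|h\|_1
  \int_0^t\frac{(4R_0\tau)^{n-1}}{(n-1)!}\,D(\tau)\,d\tau .
\end{equation}
Summing over $n$, we obtain
\begin{equation}\label{eq:key}
  V\lesssim\eta^d\,\|G\|_\infty\,\|h\|_1\int_0^tD(\tau)\,d\tau .
\end{equation}

\runin{The source}
Since $A_0=\F_k\F_xa(0)=\F_x\F_ka(0)$, we have
\begin{equation}\label{eq:q}
  |A_0(u,\xi)|\le\int|\F_xa(0,u,k)|\,dk,\qquad
  |A_0(u,\xi)|\le q(\xi):=\int|\F_ka(0,x,\xi)|\,dx .
\end{equation}
Integrate each inequality over the plane and use \eqref{eq:hyp}. With
$t_0=\eta^{\alpha-\beta}$,
\begin{equation}\label{eq:D}
  D(\tau)\lesssim\eta^{-\alpha d}\wedge\big(\tau^{-d}\eta^{-\beta d}\big)
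  =\eta^{-\alpha d}\big(1\wedge(t_0/\tau)^d\big).
\end{equation}

\runin{The detector}
We have
$|h(u,\xi)|=(2\pi)^{-2d}|\hat\varphi(-\eta^{s_1}u,-\eta^{s_2}\xi)|$, so that
$\|h\|_1\lesssim\eta^{-d(s_1+s_2)}$. In the definition of $G$, we may either use
$|A_0|\le m$, or bound $|h|$ by its supremum in $u$ and integrate $|A_0|$ in $u$.
The two choices give
\begin{equation}\label{eq:G}
  \|G\|_\infty\le m\|h\|_1\lesssim\eta^{-d(s_1+s_2)},\qquad
  \|G\|_\infty\le D(t)\int\sup_u|h|\,d\xi\lesssim\eta^{-ds_2}D(t).
\end{equation}

\runin{Conclusion}
Note that $1\wedge t_0=\eta^{(\alpha-\beta)\vee0}$. In every dimension,
\eqref{eq:D} implies
\[
  D(t)\int_0^tD(\tau)\,d\tau
  \lesssim\eta^{-2\alpha d}\,t\,\big(1\wedge(t_0/t)\big)
  \lesssim\eta^{-2\alpha d}(1\wedge t_0).
\]
Then \eqref{eq:key} and the second bound in \eqref{eq:G} give
\[
  V\lesssim\eta^{(\alpha-\beta)\vee0-2ds_2}\,\eta^{d(1-2\alpha-s_1)}.
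\]
If $d\ge2$ or $\alpha\le\beta$, \eqref{eq:D} also implies
$\int_0^tD(\tau)\,d\tau\lesssim\eta^{-\alpha d}(1\wedge t_0)$. Then
\eqref{eq:key} and the first bound in \eqref{eq:G} give
\begin{equation}\label{eq:first}
  V\lesssim\eta^{(\alpha-\beta)\vee0-2ds_2}\,\eta^{d(1-\alpha-2s_1)}.
\end{equation}
Together these two estimates are \eqref{eq:main}. It remains only to prove
\eqref{eq:first} when $d=1$ and $\alpha>\beta$, which we do in the next section.
\end{proof}

\section{The one-dimensional case}
\label{sec:one}

Let $d=1$ and $\alpha>\beta$, and put $N=\eta^{-s_1-s_2}$, so that
$\|h\|_1\lesssim N$ and $\|G\|_\infty\lesssim N$. The estimate \eqref{eq:first}
to be proved reads $V\lesssim\eta^{1-\beta}N^2$.

\begin{proof}[Proof of \eqref{eq:first}]
Since $\tau D(\tau)\lesssim\eta^{-\beta}$, the bound \eqref{eq:vn} gives
\[
  \sum_{n\ge2}v_n\lesssim\eta N^2\int_0^t(e^{4R_0\tau}-1)D(\tau)\,d\tau
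  \lesssim\eta^{1-\beta}N^2 .
\]
We are left with $v_1\lesssim\int\!\int_0^t|c_1(\tau,w)|^2\,d\tau\,dw$, which we
split at $|w|=\eta^\beta$.

\runin{Large wavenumbers}
On $\{|w|>\eta^\beta\}$, the map $(w,\tau)\mapsto\ell_\tau(w)$ is injective and
has Jacobian $|w|/\eta^2\ge\eta^{\beta-2}$. (This change of variables is familiar
from bilinear Schr\"odinger estimates \cite{OT}.) By Plancherel's identity in
$u$,
\[
  \|A_0\|_2^2=2\pi\iint\Big|\psi\Big(x-\frac{\eta\xi}2,0\Big)\Big|^2
  \Big|\psi\Big(x+\frac{\eta\xi}2,0\Big)\Big|^2dx\,d\xi=\frac{2\pi m^2}\eta .
\]
Since $|c_1|\le2G(\ell_\tau(w))$ and $\|G\|_2\le\|h\|_1\|A_0\|_2$, this region
contributes at most
\[
  4\eta^{2-\beta}\|G\|_2^2\lesssim\eta^{1-\beta}N^2 .
\]

\runin{Small wavenumbers}
Here we use the sine in \eqref{eq:A}. It shows that in \eqref{eq:cn},
\[
  |\theta_1|\le2\big|\sin\tfrac12w(\xi+(t-\tau)u)\big|
  \le2\wedge\big(|w|(|\xi|+t|u|)\big).
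\]
Together with \eqref{eq:q}, this gives
\[
  |c_1|\le\int\Big(2\wedge\big(|w|(|\xi|+t|u|)\big)\Big)\,|h(u,\xi)|\,
  q\Big(\xi+tu-\frac{\tau w}\eta\Big)\,du\,d\xi ,
\]
where $\|q\|_1\lesssim\eta^{-\beta}$. Take the second entry of the minimum.
Integrate $q$ in $\xi$ in the term containing $|\xi|$, and in $u$ in the term
containing $t|u|$. By scaling,
\[
  |c_1|\le|w|\,\|q\|_1\Big(\int\sup_\xi|\xi h|\,du+\int\sup_u|uh|\,d\xi\Big)
  \lesssim|w|\,\eta^{-\beta}N .
\]
Now take the first entry instead, and integrate $q$ in $\tau$:
\[
  \int_0^t|c_1|\,d\tau\le\frac{2\eta}{|w|}\,\|q\|_1\|h\|_1
  \lesssim\frac{\eta^{1-\beta}N}{|w|}.
\]
The product of the last two bounds gives
$\int_0^t|c_1|^2\,d\tau\lesssim\eta^{1-2\beta}N^2$. The region
$|w|\le\eta^\beta$ thus contributes $O(\eta^{1-\beta}N^2)$ as well. This proves
\eqref{eq:first} and completes the proof of Theorem \ref{thm:main}.
\end{proof}

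\end{document}
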